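\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sp}{\sum\nolimits'}
\newcommand{\Slo}{\sum\nolimits^{<}}
\newcommand{\Shi}{\sum\nolimits^{>}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{The critical length of a Josephson mesoscopic constriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the length at which the self-consistent current-phase relation of a
superconducting constriction becomes multivalued. This length is usually taken to
be of the order of the coherence length $\xi_0$. We prove, in the quasiclassical
limit, that for a single channel it tends to zero as the transmission $\alpha$
approaches one and the temperature is lowered. For a constriction length
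$L_C\ll\xi_0$, every solution of the gap equation near phase $\pi$ behaves as a
point contact in series with a dimensionless inductance
$\beta\simeq(L_C/\xi_0)/\ln(4.8\,\xi_0/L_C)$. The solution is unique at all phases
below the threshold $\beta=2\sqrt{1-\alpha}\,\coth(\Delta_0\sqrt{1-\alpha}/2k_BT)$,
and at least three solutions coexist above it, up to a relative margin of order
$(L_C/\xi_0)^{1/2}$. A perfectly transmitting channel or a diffusive bridge of any
length is shown to be multivalued at low enough temperature.
\end{abstract}

\maketitle

The classical theory of weak links separates Josephson behaviour from depairing
in a wire by a critical length, above which the current-phase relation $I(\phi)$
is multivalued \cite{Likharev,Golubov}. Ginzburg-Landau theory places this length
at about $3.5\,\xi(T)$. Experiments now reach a very different regime, with a
single channel of nearly perfect transmission at temperatures far below the gap
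\cite{Janvier}, and it is natural to ask what the critical length is there.

For $L_C\to0$ the relation $I(\phi)$ is known in closed form and is single valued
\cite{KO,Beenakker}. At finite length the order parameter has to be found
self-consistently. Mart\'{\i}n-Rodero, Garc\'{\i}a-Vidal and Levy Yeyati did this
numerically for a tight-binding channel, and found that several solutions, one of
them with a phase-slip center, appear for $L_C\gtrsim\xi_0$ \cite{MGL}. They later
noted that the threshold depends on the transmission \cite{LMG}. More recent
numerical work also reports several solutions above $L_C\sim\xi_0$ and a single one
otherwise \cite{Kuzmanovski}. On the analytical side, Zareyan et al.\ treated a
ballistic channel near $T_c$, where the gap equation is linear and $I(\phi)$ is
sinusoidal \cite{Zareyan}. Ovchinnikov and Larkin found states with $\phi>\pi$ in
short normal bridges in a certain range of parameters \cite{OL}. We know of no
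formula for the low-temperature threshold of a superconducting channel.

In this work we derive such a formula with controlled errors, and prove
uniqueness on one side of it and multiplicity on the other. It gives a critical
length
\begin{equation}
L_C^{\rm crit}\simeq\xi_0\,B\ln\frac1B\quad(B\to0),\qquad
B=2\sqrt{1-\alpha}\,\coth\frac{\Delta_0\sqrt{1-\alpha}}{2k_BT},
\label{law}
\end{equation}
which can be arbitrarily small compared with $\xi_0$. Self-consistency thus
changes $I(\phi)$ qualitatively even in short constrictions.

Our model is a single channel $\Cc=[-L/2,L/2]$ between two wide reservoirs of gap
$\Delta_0=\Delta_0(T)$, with a point scatterer of transmission
$\alpha=1-R\in(0,1]$ at its center. The reservoirs are rigid, and we work in the
quasiclassical limit $\Delta_0\ll E_F$, so that oscillations on the scale of the
Fermi wavelength are averaged out. This is a continuum counterpart of the model of
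Ref.~\cite{MGL}, where the reflection took place at the ends of the channel. We set
$\hbar=v_F=k_B=\Delta_0=1$. With $\xi_0=\hbar v_F/\pi\Delta_0$ one then has
$L=L_C/\pi\xi_0$. The Bogoliubov-de Gennes hamiltonian is
\begin{equation}
H=-iJ\partial_x+\hat\Delta(x),\qquad J=\tau_z\sigma_z,\qquad
\hat\Delta=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix},
\end{equation}
where $\tau$ acts on the Nambu components $(u,v)$ and $\sigma$ on right and left
movers $(r,l)$. We have $\Delta=e^{i\phi/2}$ for $x<-L/2$ and
$\Delta=e^{-i\phi/2}$ for $x>L/2$, with $0\le\phi\le2\pi$. At the scatterer both
Nambu components obey
\begin{equation}
\begin{pmatrix}\psi_l(0^-)\\ \psi_r(0^+)\end{pmatrix}
=s\begin{pmatrix}\psi_r(0^-)\\ \psi_l(0^+)\end{pmatrix},\qquad
s=\begin{pmatrix}-\sqrt R&\sqrt\alpha\\ \sqrt\alpha&\sqrt R\end{pmatrix}.
\end{equation}

Let $G_\omega=(i\omega-H)^{-1}$. Its kernel jumps by $-iJ$ at $x=y$, and we denote
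by $\hat G_\omega(x)$ the mean of the two limits. The symbol $\Sp$ stands for
$2\pi T$ times the sum over Matsubara frequencies $0<\omega<\omega_D$. The gap
equation on $\Cc$ and the current $I=(e\Delta_0/\hbar)j$ are
\begin{equation}
\Delta=\lambda F,\quad F=\Sp f_\omega,\quad
f_\omega=-\tfrac12\tr\,[\hat G_\omega+\hat G_{-\omega}]_{12},\qquad
j=-\frac1{2\pi}\Sp\Tr\sigma_z(\hat G_\omega+\hat G_{-\omega}).
\label{gap}
\end{equation}
Here $12$ labels a Nambu block, and a solution means a bounded profile
$\Delta(x)$. The channel is made of the same material as the reservoirs, so that
$1/\lambda=\Sp1/\Omega=\ln\omega_D+O(1)$ with $\Omega=\sqrt{\omega^2+1}$. We take
$0<T\le1$, and zero temperature is understood as a limit. The constants $C,c>0$
and those implied by $O(\cdot)$ do not depend on $L$, $\alpha$, $\phi$, $T$,
$\omega_D$ or the profile. The equation of motion of $G_\omega$ gives, for $x\ne0$,
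\begin{equation}
\partial_x\hat G_\omega=iJ(i\omega-\hat\Delta)\hat G_\omega
-i\hat G_\omega(i\omega-\hat\Delta)J,\qquad
\partial_xj=-\frac4\pi\Im(\Delta^*F),
\label{eom}
\end{equation}
so the current is constant along $\Cc$ for a solution.

The gap equation is conveniently analyzed in terms of the symmetric nonnegative
kernels
\begin{equation}
K_\omega(x,y)=\tfrac14\big(\|G_\omega(x,y)\|^2+\|G_{-\omega}(x,y)\|^2\big),
\qquad \Pi=\Sp K_\omega,
\end{equation}
where $\|\cdot\|$ is the Hilbert-Schmidt norm of a matrix. For any profile,
\begin{equation}
f_\omega(x)=\int_{\mathbb R}K_\omega(x,y)\Delta(y)\,dy,\qquad
\int_{\mathbb R}K_\omega(x,y)\,dy=\frac{g_\omega(x)}{\omega},\qquad
g_\omega=-\tfrac12\Im\Tr\hat G_\omega .
\label{ward}
\end{equation}
These are nonlinear versions of de Gennes' kernel equation and sum rule
\cite{deGennes}. The real part of the first is the local trace of the identity
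$G\tau_x+\tau_xG^\dagger=-2G(\Re\Delta)G^\dagger$, and a global gauge rotation
gives the imaginary part. The second follows from
$G-G^\dagger=-2i\omega GG^\dagger$. For two profiles with the same $\phi$ we have
$G_1-G_2=G_1(\hat\Delta_1-\hat\Delta_2)G_2$. Applying
$|\tr XY|\le\frac12(\|X\|^2+\|Y\|^2)$ to the blocks $12$ and $21$, and averaging
over $\pm\omega$, we obtain
\begin{equation}
|F_1(x)-F_2(x)|\le\frac12\int_\Cc(\Pi_1+\Pi_2)(x,y)\,|\Delta_1(y)-\Delta_2(y)|\,dy .
\label{diff}
\end{equation}

We also need bounds that remain valid as $T\to0$. Suppose $|\Delta|\le m$ with
$m\ge1$, and put $\omega_1=16m$. Superscripts $<$ and $>$ denote the contributions
of $\omega<\omega_1$ and $\omega\ge\omega_1$. In the normal state $K_\omega$ reduces to
\begin{equation}
k_\omega(x,y)=\begin{cases}
e^{-2\omega|x-y|}+R\,e^{-2\omega(|x|+|y|)},&xy>0,\\
\alpha\,e^{-2\omega|x-y|},&xy<0,\end{cases}
\end{equation}
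which acts on even functions exactly as $e^{-2\omega|x-y|}$ does. The normal
propagator has norm at most $2e^{-\omega|x-y|}$. Each order of the Dyson series in
$\hat\Delta$, estimated with the weight $e^{-\omega|x-y|/2}$, therefore gains a
factor $8m/\omega$, and
\begin{equation}
|K_\omega-k_\omega|\le C\frac m\omega\,e^{-\omega|x-y|}\qquad(\omega\ge\omega_1).
\label{high}
\end{equation}

At low frequencies we use the spectral theorem. If
$|S(\epsilon)|\le\gamma/(\omega_1^2+\epsilon^2)$, the kernel of $S(H)$ at $(x,x)$
has norm at most $C\gamma\int\|G_{\omega_1}(x,y)\|^2dy\le C\gamma/\omega_1$. The
operator $G_\omega-G_{\omega_1}$ is of this type with $\gamma=2\omega_1^2/|\omega|$,
so $\|\hat G_\omega\|\le C\omega_1/|\omega|$ for $|\omega|<\omega_1$. The operator
$\frac12\Slo(G_\omega+G_{-\omega}-G_{\omega_1}-G_{-\omega_1})$ is of this type with
$\gamma=\pi\omega_1^2/2$, because $\Sp|\epsilon|/(\omega^2+\epsilon^2)\le\pi/2$.
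Hence $\|\Slo(\hat G_\omega+\hat G_{-\omega})\|\le C\omega_1$. Summing
Eq.~(\ref{eom}) over these frequencies, we find
\begin{equation}
|F^<|\le Cm,\qquad|\partial_xF^<|\le Cm^2\quad(x\ne0).
\label{low}
\end{equation}

Equations (\ref{ward}), (\ref{high}) and (\ref{low}) give
$|F|\le m[\max(\ln(\omega_D/m),0)+C]$. There is thus an absolute constant $M$ such
that $\lambda|F|<m$ whenever $m\ge M$ and $\omega_D\ge M$. We assume this
weak-coupling condition from now on. Every solution then has $|\Delta|<M$, and we
fix $m=M$. Consider the ball $|\Delta|\le M$ of functions continuous on each closed
half of $\Cc$. The map $(\phi,\Delta)\mapsto\lambda F$ sends it continuously into
its interior, and is compact by Eq.~(\ref{eom}). By the Leray-Schauder continuation
theorem \cite{LS}, the fixed points of such a map contain a connected set that
meets both $\phi=0$ and $\phi=2\pi$. We call this set $\mathcal S$.

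At the scatterer the Green function can be written explicitly in terms of the usual
Riccati amplitudes \cite{Riccati}. For $\omega>0$, the solutions of
$H\psi=i\omega\psi$ decaying at $-\infty$ satisfy $u_r=-iav_r$ and $v_l=-ia^*u_l$.
Those decaying at $+\infty$ satisfy $u_l=-ibv_l$ and $v_r=-ib^*u_r$. Here
\begin{equation}
a'=\Delta-\Delta^*a^2-2\omega a,\qquad -b'=\Delta-\Delta^*b^2-2\omega b,
\label{ric}
\end{equation}
with $a(-L/2)=(\Omega-\omega)e^{i\phi/2}$ and $b(L/2)=(\Omega-\omega)e^{-i\phi/2}$.
Both amplitudes stay inside the unit disk. Let $A={\rm diag}(a,b)$ at $x=0$,
$U=(u_r(0^-),u_l(0^+))$ and $V=(v_l(0^-),v_r(0^+))$. A source $\zeta$ placed at
$0^-$ leads to
\begin{equation}
U=-iAsV-(i\zeta_{u_r}+a\zeta_{v_r})\,{\bf e}_1,\qquad
V=-iA^*sU-(i\zeta_{v_l}+a^*\zeta_{u_l})\,{\bf e}_1 .
\end{equation}
With $W=(1+AsA^*s)^{-1}$ and $X=(sWAs)_{11}$, the solution gives
$f_\omega=aW_{11}+X$, $g_\omega=\Re(W_{11}-a^*X)$ and
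$\Tr\sigma_z\hat G_\omega=2\Im(W_{11}+a^*X)$, where
\begin{equation}
\begin{gathered}
W_{11}=\frac{1+\alpha a^*b+R|b|^2}{Q},\qquad X=\frac{Ra+\alpha b+a|b|^2}{Q},\\
Q=1+|ab|^2+R(|a|^2+|b|^2)+2\alpha\Re(ab^*).
\end{gathered}
\end{equation}
Writing $a=e^{-\rho_a+i\theta_a}$, $b=e^{-\rho_b+i\theta_b}$ and
$\chi_\omega=\theta_a-\theta_b$, we arrive at
\begin{align}
d_\omega&\equiv Q/2|ab|=\cosh(\rho_a+\rho_b)+R\cosh(\rho_a-\rho_b)+\alpha\cos\chi_\omega,
\label{d}\\
f_\omega(0^-)&=[(1+R)e^{i\theta_a}\cosh\rho_b+\alpha e^{i\theta_b}\cosh\rho_a]/d_\omega,
\label{f}\\
g_\omega(0^-)&=[\sinh(\rho_a+\rho_b)+R\sinh(\rho_a-\rho_b)]/d_\omega,
\label{g}\\
j&=\frac{2\alpha}\pi\Sp\frac{\sin\chi_\omega}{d_\omega}
=\frac{4\alpha}{\pi}\Sp\frac{\Im(ab^*)}{Q}.
\label{j}
\end{align}
The values at $0^+$ follow by exchanging $a$ and $b$ in Eqs.~(\ref{f}) and
(\ref{g}). For $L=0$ one has $\sinh\rho_{a,b}=\omega$ and $\chi_\omega=\phi$. As
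$\omega_D\to\infty$, Eq.~(\ref{j}) then becomes the point-contact current
\cite{KO,Beenakker,MGL},
\begin{equation}
j_0(\phi)=\frac{\alpha\sin\phi}{2E}\tanh\frac E{2T},\qquad
E(\phi)=\sqrt{1-\alpha\sin^2(\phi/2)} .
\end{equation}

We now come to short but finite constrictions, $1/\omega_D\le L\le L_0$, where
$L_0$ is a small absolute constant. Put $\ell=\ln(1/L)$. The stiffness of the order
parameter is described by the operator $\Lambda=1/\lambda-\Pi_0$ on $\Cc$, with
$\Pi_0=\Sp k_\omega$. We define
\begin{equation}
w=\Lambda1,\qquad p=\Lambda^{-1}1,\qquad\beta=\pi\int_\Cc p\,dx .
\label{beta}
\end{equation}
Both functions are even and independent of $\alpha$. If $r$ is the distance from
$x$ to the nearest end, $\int_\Cc k_\omega dy$ lies between
$(1-e^{-2\omega r})/\omega$ and $\min(L,1/\omega)$. Therefore
$\ell-C\le w\le\ln(1/r)+C$. In particular the Neumann series for $\Lambda^{-1}$
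converges and preserves positivity, its norm is at most $C/\ell$ on both $L^2$ and
$L^\infty$, and $\lambda\le p\le C/\ell$.

Let $\bar w=\ell+O(1)$ be the mean of $w$, and $z=1-w/\bar w$. Then
$\int p=L/\bar w+\langle z,\Lambda^{-1}z\rangle$ with $\int z^2\le CL/\ell^2$, so that
\begin{equation}
\beta=\frac{\pi L}{\bar w}\,[1+O(\ell^{-2})],\qquad
\bar w=\frac1\lambda-\Sp\Big[\frac1\omega-\frac{1-e^{-2\omega L}}{2\omega^2L}\Big].
\end{equation}
For $T\ll1$ and $\omega_DL\gg1$ the sums become integrals and
$\bar w=\ell+1-\gamma_E$, where $\gamma_E$ is Euler's constant. In ordinary units,
\begin{equation}
\beta\simeq\frac{L_C/\xi_0}{\ln(\pi e^{1-\gamma_E}\xi_0/L_C)},\qquad
\pi e^{1-\gamma_E}\approx4.8 .
\label{betaex}
\end{equation}

Our main result consists of the following three statements. They hold in this range
of lengths for all $\alpha$ and $T$, with $\beta$ given by Eq.~(\ref{beta}) and $B$
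by Eq.~(\ref{law}), so that $B=4T$ at $\alpha=1$.

(a) Every solution has an effective phase $\chi$ such that
\begin{equation}
\phi=\chi+\beta j_0(\chi)+O\big(L^2+L|\cos(\phi/2)|\big),\qquad
j=j_0(\chi)+O(L\ell).
\label{main}
\end{equation}
Every $\chi$ in $[CL,2\pi-CL]$ is attained by some solution.

(b) If $\beta\le(1-C\sqrt L)B$, there is exactly one solution for each $\phi$.

(c) If $\beta\ge(1+\sqrt L)B$, there are at least three solutions, with different
currents, for each $\phi$ in an interval around $\pi$.

To prove (a) we write the first of Eqs.~(\ref{ric}) in polar form,
\begin{equation}
\rho_a'=2\omega-2\Re(\Delta e^{-i\theta_a})\sinh\rho_a,\qquad
\theta_a'=2\Im(\Delta e^{-i\theta_a})\cosh\rho_a ,
\label{polar}
\end{equation}
and similarly for $b$ with $x$ reversed. We define $\chi$ as the value of
$\chi_\omega$ at $\omega=0$, where $\rho_{a,b}=0$. It depends continuously on
$(\phi,\Delta)$, and $\chi=\phi+O(L)$. The last assertion of (a) therefore follows
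from the connectedness of $\mathcal S$. From here on $E=E(\chi)$,
$c_0=\cos(\phi/2)$ and $\delta=L+|c_0|$. Integrating Eq.~(\ref{polar}) gives
\begin{equation}
\chi=\phi-2\int_\Cc\Re\Delta\,dx+O(L\delta).
\label{chi}
\end{equation}

For $\omega<\omega_1$, Gronwall's inequality shows that
$\sinh\rho_{a,b}=\omega[1+O(L)]$, and that $\theta_{a,b}$ differ from their
zero-frequency values by $O(L\omega^2)$. Eq.~(\ref{d}) can be rewritten as
\[
\tfrac12d_\omega=\sinh^2\tfrac{\rho_a+\rho_b}2+R\sinh^2\tfrac{\rho_a-\rho_b}2
+R+\alpha\cos^2\tfrac{\chi_\omega}2 ,
\]
and hence
\begin{equation}
d_\omega=2(\omega^2+E^2)[1+O(L)],\qquad
g_\omega(0^\pm)=\frac{\omega\Omega}{\omega^2+E^2}[1+O(L)].
\label{dg}
\end{equation}
These are relative errors, so they remain small when $\omega$ and $E$ both vanish.

Since $\sin\chi_\omega=\sin\chi+O(L\omega^2)$ and $|j_0|\le1$, the low frequencies
in Eq.~(\ref{j}) reproduce the corresponding part of $j_0(\chi)$ up to $O(L)$. For
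$\omega\ge\omega_1$, Eq.~(\ref{ric}) gives $|a|,|b|\le M/\omega$, and shows that
$a$ and $b$ differ from their reservoir values by $O(\min(L,1/\omega))$. The
resulting error in $j$ is at most $C\Shi\min(L,1/\omega)/\omega=O(L\ell)$. Replacing
$\phi$ by $\chi$ in these terms and removing the cutoff costs $O(L)$. This proves
the second of Eqs.~(\ref{main}).

It remains to find $\Re\Delta$. Because $\theta_a+\theta_b=O(L)$, the real part of
the numerator of Eq.~(\ref{f}) is
$2\cos(\chi/2)[1+O(L)]+O(RL+\omega^2\delta)$ for $\omega<\omega_1$. We sum over these
frequencies using $\Sp(\omega^2+E^2)^{-1}\le\pi/2E$ and
$E\ge\max(\sqrt R,|\cos(\chi/2)|)$. Equation (\ref{low}) extends the result from
$0^\pm$ to all of $\Cc$, and
\begin{equation}
\Re F^<(x)=\frac\pi2\,\frac{\cos(\chi/2)}E\tanh\frac E{2T}+O(\delta)
=\frac\pi2j_0(\chi)+O(\delta).
\label{source}
\end{equation}
At high frequencies Eq.~(\ref{high}) yields, for $x\in\Cc$,
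\begin{equation}
\int_\Cc|\Pi^>-\Pi_0|\,dy=O(L\ell),\qquad
\int_{\mathbb R\setminus\Cc}\Pi^>dy=w(x)+O(1).
\label{rows}
\end{equation}
By Eq.~(\ref{ward}), $\Re F^>=\int\Pi^>\Re\Delta$, and $\Re\Delta=c_0$ outside
$\Cc$. The real part of the gap equation thus reads
$\Lambda(\Re\Delta-c_0)=\frac\pi2j_0(\chi)+O(|c_0|+L\ell)$. Since $\Lambda^{-1}$
preserves positivity,
\begin{equation}
\Re\Delta(x)=c_0+\Big[\frac\pi2j_0(\chi)+O(|c_0|+L\ell)\Big]p(x).
\label{profile}
\end{equation}
Inserting this in Eq.~(\ref{chi}) completes the proof of (a).

For (b) we bound the kernel of an arbitrary solution. Take $\omega<\omega_1$ and
$x,y\in\Cc$. In $G_{\pm\omega}(x,y)$ we move $y$ to the end of the channel on its own
side, and then $x$ to the scatterer on its own side. The differential equations have
bounded coefficients and at most one jump is crossed, so
\[
\|G_{\pm\omega}(x,y)\|\le e^{CL}\big\|G_{\pm\omega}\big(0^{\sgn x},\tfrac L2\sgn y\big)\big\|+C .
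\]
Inside the reservoirs $K_\omega(0^\pm,y)$ decays exactly as $e^{-2\Omega|y|}$. The sum
rule in Eq.~(\ref{ward}) therefore gives
$K_\omega(0^\pm,L/2)+K_\omega(0^\pm,-L/2)\le2\Omega g_\omega(0^\pm)/\omega$. Using
Eq.~(\ref{dg}) and the inequality
$(t_1+t_2)^2\le(1+\sqrt L)t_1^2+(1+1/\sqrt L)t_2^2$, we get
\begin{equation}
\tfrac12[K_\omega(x,y)+K_\omega(x,-y)]\le\frac{1+C\sqrt L}{\omega^2+E^2}+\frac C{\sqrt L}.
\label{Klow}
\end{equation}
Now $p$ is even, $\int p=\beta/\pi\le CL$, and
$\Sp(\omega^2+E^2)^{-1}\le\Sp(\omega^2+R)^{-1}\le\pi/B$. Adding the high frequencies
through Eq.~(\ref{rows}), and using $\Pi_0p=p/\lambda-1$, we obtain
\begin{equation}
\int_\Cc\Pi(x,y)p(y)\,dy\le\frac{p(x)}\lambda-1+(1+C\sqrt L)\frac\beta B+C\sqrt L .
\end{equation}
Under the condition in (b), with a large enough constant, this means that
$\lambda\Pi p\le\kappa p$ for some $\kappa<1$. For two solutions,
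Eq.~(\ref{diff}) then gives
$\sup|\Delta_1-\Delta_2|/p\le\kappa\sup|\Delta_1-\Delta_2|/p$, so they coincide.
Existence was shown above. If we keep $E\ge|\cos(\chi/2)|$ in Eq.~(\ref{Klow}), the
same argument gives uniqueness for $|\phi-\pi|\ge CL$ at any $\alpha$ and $T$.

To prove (c), put $\eta=1-B^2/\beta^2$, so that $\eta\ge\sqrt L$. Since
$B\ge2\sqrt R$, we also have $R\le\beta^2/4$. The derivative of $(t\coth t)^2$ with
respect to $t^2$ is $1-(t\cosh t-\sinh t)/\sinh^3t\le1$. For $\chi=\pi-y$ this gives
$[2E\coth(E/2T)]^2\le B^2+y^2$, and therefore
\begin{equation}
\beta j_0(\pi-y)-y\ge\frac{\alpha\sin y}{\sqrt{1-\eta+y^2/\beta^2}}-y\ge c\beta\eta^{3/2}
\qquad\text{for}\quad\frac\eta4\le\frac{y^2}{\beta^2}\le\frac\eta2,\ \ y>0 .
\label{fold}
\end{equation}
The right-hand side is at least $cL^{7/4}/\ell$, which dominates the $O(L^2)$ error
of Eq.~(\ref{main}) in this region. Call $I_\mp$ the two intervals $\chi=\pi\mp y$
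defined by Eq.~(\ref{fold}). As $j_0$ is odd about $\pi$, there is an $h>0$ such that
solutions with $\chi\in I_-$ have $\phi>\pi+h$, and those with $\chi\in I_+$ have
$\phi<\pi-h$.

Fix $\phi_*$ with $|\phi_*-\pi|<h$, and take $\chi_\mp\in I_\mp$. The image of
$\mathcal S$ in the $(\chi,\phi)$ plane is connected and runs from near $(0,0)$ to
near $(2\pi,2\pi)$. It avoids the half-lines $\{\chi=\chi_-,\phi\le\phi_*\}$ and
$\{\chi=\chi_+,\phi\ge\phi_*\}$. These cut the line $\phi=\phi_*$ into three pieces,
and each piece, together with the half-lines attached to it, separates the two ends
of the image. There is thus a solution on each piece. Their values of $\chi$ are
separated by the intervals $I_\mp$, whose length is of order $\beta\sqrt\eta$. Since
$\phi_*=\chi+\beta j+O(L^2)$ for all three, their currents differ by at least
$c\sqrt\eta$. This proves (c).

Several consequences can be read from these results. The threshold is $\beta=B$,
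which with Eq.~(\ref{betaex}) gives Eq.~(\ref{law}). Near $\phi=\pi$,
Eq.~(\ref{main}) has the form of the phenomenological model of a junction in series
with an inductance \cite{Deaver}. The kinetic inductance of the uniform channel would,
however, give $\beta=L_C/\xi_0$. The true value is smaller by a logarithm, because
$\Lambda$ is of order $\ell$ on the scale $L$. Dropping the error terms, the current
at $\phi=\pi$ obeys $j=\tanh(\beta j/4T)$ for $\alpha=1$. At $T=0$ the outer branches
carry $j=\pm\sqrt{1-4R/\beta^2}$, and for $\alpha=1$ they extend to
$\phi=\pi\pm\beta$. For orientation, Eq.~(\ref{betaex}) puts the zero-temperature
threshold at $L_C\approx0.08\,\xi_0$ for $R=10^{-4}$ and at $0.5\,\xi_0$ for
$R=10^{-2}$. Extrapolated to $\alpha=3/4$ it gives $1.3\,\xi_0$, the order of
magnitude seen in Ref.~\cite{MGL}. We have not evaluated the constants in the error
terms, so these figures are only indicative.

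The origin of the effect is visible in Eq.~(\ref{profile}). At $\phi=\pi$ the Andreev
levels lie close to zero energy. A real component of $\Delta$ in the channel splits
them linearly, while its cost is quadratic. An instability of this kind is well known
for the midgap states of $d$-wave surfaces and junctions \cite{dwave}.

For $\alpha=1$ the instability does not require a short channel. We claim that, for
any $L>0$ and
\begin{equation}
T<c\lambda\min(L,1/L),
\label{anyL}
\end{equation}
there are three solutions at $\phi=\pi$, with currents $j>0$, $0$ and $-j$.

First note that $K_\omega>0$ everywhere. Indeed, the jump of $G_\omega$ has rank four
while the decaying solutions on either side span two dimensions, so neither side
vanishes. For $\phi<\pi$, Eq.~(\ref{ward}) shows that $\Delta\mapsto\lambda F$
preserves the condition $\Re\Delta\ge0$, and Schauder's theorem gives a solution
obeying it. On $\Cc$ this solution has $\Re\Delta>0$ and
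$\lambda\Pi\Re\Delta\le\Re\Delta$, where $\Pi$ is restricted to $\Cc$. By the Schur
test, the norm of $\lambda\Pi$ on $L^2(\Cc)$ is at most one. Letting $\phi\to\pi$
along a convergent subsequence, we obtain a solution with $\Re\Delta\ge0$ and the
same bound on the norm.

Suppose that this solution were purely imaginary, $\Delta=iq(x)$. Then $H$ has two
zero modes, one for each direction of motion, with
$|\psi|^2\propto\exp(2\int_0^xq)$. Since $|q|\le M$ and $q=\pm1$ in the reservoirs,
each has a weight $\nu\ge c\min(L,1)$ in $\Cc$. If $P$ is the projector on these modes,
$-\Im G_\omega\ge P/\omega$ as operators. The lowest frequency alone then gives
\begin{equation}
\langle1,\Pi1\rangle\ge\pi T\,\|1_\Cc G_{\pi T}1_\Cc\|_{\rm HS}^2\ge\frac{2\nu^2}{\pi T}.
\end{equation}
Under condition (\ref{anyL}) this exceeds $L/\lambda$, a contradiction. Hence
$\Re\Delta\not\equiv0$, and $\Re F>0$ everywhere. In the left reservoir, where
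$\Delta=i$ and $j(-\infty)=0$, Eq.~(\ref{eom}) reads $\partial_xj=(4/\pi)\Re F$, so
$j>0$ in the channel. The time-reversed solution $-\Delta^*$ carries $-j$. Finally,
Schauder's theorem on the invariant set $\Re\Delta=0$ gives the phase-slip solution,
which carries no current.

The same conclusion holds at low enough temperature for a diffusive bridge of any
length. We keep its length, its diffusion constant $D$, $\lambda$ and $\omega_D$
fixed as $T\to0$, and allow the constants below to depend on them. The Usadel theory
\cite{Usadel} is formulated in terms of unit vectors
${\bf n}_\omega=(f_\omega,g_\omega)\in\mathbb C\times\mathbb R$. For rigid reservoirs
at $\phi=\pi$ they equal $(\pm i,\omega)/\Omega$ at $x=\mp L/2$. Solutions are critical
points, with $g_\omega\ge0$, of
\begin{equation}
\mathcal E=\Sp\int_\Cc\Big(\frac D2|{\bf n}_\omega'|^2-2\omega g_\omega\Big)dx
-\lambda\int_\Cc\Big|\Sp f_\omega\Big|^2dx .
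\end{equation}
They obey $-\frac D2{\bf n}_\omega''+\mu_\omega{\bf n}_\omega=(\Delta,\omega)$, where
$\Delta=\lambda\Sp f_\omega$ and
$\mu_\omega=\Re(\Delta^*f_\omega)+\omega g_\omega-\frac D2|{\bf n}_\omega'|^2$. A
minimizer exists by the direct method. We may take $g_\omega\ge0$ and
$\Re f_\omega\ge0$, since replacing them by their absolute values does not raise
$\mathcal E$.

Suppose that every $\Re f_\omega$ vanishes, so that
${\bf n}_\omega=(i\sin\theta,\cos\theta)$ with $|\theta|\le\pi/2$. As
$|\Delta|\le2\lambda\omega_D$, the equation bounds $\theta''$ uniformly in $T$, and
with it $\theta'$ and $\mu_\omega$. The angle $\theta$ passes through zero, while the
boundary value of $g_\omega$ is $\omega/\Omega$. The function
$z_\omega=(g_\omega-\omega/\Omega)/\omega$ therefore vanishes at the ends and has
$\int z_\omega\ge c/\omega$ for $\omega$ below some fixed $\omega_*$. The equation for
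$g_\omega$ gives
\begin{equation}
\int_\Cc\Big(\frac D2z_\omega'^2+\mu_\omega z_\omega^2\Big)dx
=\int_\Cc z_\omega\Big(1-\frac{\mu_\omega}\Omega\Big)dx\le\frac C\omega .
\end{equation}
For $\omega<\omega_*$ we now tilt ${\bf n}_\omega$ so that $\Re f_\omega=tz_\omega$. The
$t^2$ term of $\mathcal E$ is the frequency sum of the last integral minus
$\lambda\int(\Sp z_\omega)^2$. It is at most $CY-cY^2$, where
$Y=2\pi T\sum_{0<\omega<\omega_*}1/\omega$ diverges as $T\to0$. At low temperature this
is negative, which contradicts minimality.

Some $\Re f_\omega$ is thus nonzero. It is a nonnegative supersolution of its linear
equation, so by Hopf's lemma its slope at the left end is positive. The current there
is proportional to $\Sp\Re f_\omega'/\Omega$, which has no negative terms, and hence
does not vanish. Reversing the sign of all $\Re f_\omega$ gives the opposite current,
and minimizing over $\Re f_\omega=0$ gives a third solution with no current. Because
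$Y$ grows only logarithmically, the temperature required by this argument is very low,
and we do not claim that it is optimal.

In conclusion, the coherence length does not by itself set the onset of a multivalued
current-phase relation. For a short single channel we have obtained all the
self-consistent branches, to the accuracy of Eq.~(\ref{main}), and shown that the
onset occurs at $\beta=B$ with a relative margin of order $(L_C/\xi_0)^{1/2}$. The
critical length vanishes as $T\to0$ both for a perfectly transmitting channel and for
a diffusive bridge. These are statements about quasiclassical mean-field theory. They
leave out the residual normal reflection of a lattice model at finite $\Delta_0/E_F$,
as well as the fluctuations that cause transitions between branches. The lifetime of
the metastable branches, which decides whether the hysteresis can be observed, remains
to be calculated.

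\end{document}
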